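\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\hd}{\hat d}
\newcommand{\SSS}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ma}{\mathsf M}
\newcommand{\nout}{n_{\rm out}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ai}{Ai}

\title{Characteristic boundary layers and the inviscid limit for multidimensional inflow--outflow problems of gas dynamics}
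\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isentropic Navier--Stokes equations with inflow and outflow in two and three dimensions, in the regime where the inviscid flow is sonic on the boundary. In a straight tube with planar data, we show that the double characteristic layer of Melinand and Zumbrun attracts every finite-energy weak solution, at every viscosity. For data without symmetry, we give a condition under which the Euler equations have a choked solution, sonic along the inlet with a square-root singularity, and we prove that it is the inviscid limit of weak solutions. For expansive flows, such as injection through a convex surface, the convergence is uniform in time and holds from arbitrary initial data. The layers may have large amplitude, subject to an explicit condition that does not involve the size of the viscosity.

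The characteristic layer turns out to have two scales. Outside the usual layer of width $\nu$ lies one of width $\nu^{2/3}$, with a universal profile given by the Airy function. It changes the force on the boundary by a term of order $\nu^{2/3}$, which we compute.
\end{abstract}

\section{Introduction}

Continuing \cite{MZ1,BMZ}, Melinand and Zumbrun \cite{MZ} studied steady viscous flow through an interval. They found that, for an open set of data, the flow selects a sonic state as the viscosity vanishes. This state is joined to both ends by characteristic boundary layers with algebraic tails. They asked whether the resulting ``transcharacteristic'' boundary condition determines a reasonable hyperbolic flow. The problem they put first was the structure of the inviscid limit in several dimensions, and especially the part played there by characteristic layers.

We take up these questions for isentropic gas. We identify when characteristic layers occur in several dimensions, construct the inviscid flows that go with them, and justify the limit.

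\subsection{Equations and assumptions}

Let $D\in\{2,3\}$. Let $\Omega$ be a smooth bounded domain in $\R^D$, or the straight tube $(0,1)\times\mathbb T^{D-1}$, with outer normal $\nout$. We consider
\begin{equation}\label{NS}
\rho_t+\dv(\rho u)=0,\qquad (\rho u)_t+\dv(\rho u\otimes u)+\nabla p(\rho)=\dv\SSS(\nabla u),
\end{equation}
\begin{equation}\label{BC}
u=u_B\ \text{ on }\partial\Omega,\qquad \rho=\rho_B\ \text{ where }u_B\cdot\nout<0,
\end{equation}
under the following assumptions.

\medskip\noindent(\textbf{H0}) $p(\rho)=\rho^\gamma$ with $\gamma>D/2$. We write $c=\sqrt{p'}$, $\theta=(\gamma-1)/2$ and $P=p/(\gamma-1)$.

\medskip\noindent(\textbf{H1}) $\SSS(\nabla u)=\mu(\nabla u+\nabla u^T)+\mu'(\dv u)\,\mathrm{Id}$ with $\mu>0$ and $\mu+\mu'\ge0$. We put $\nu=2\mu+\mu'$ and keep the ratio $\beta=\mu/\nu\in(0,1]$ fixed. Stokes' relation gives $\beta=3/4$ if $D=3$ and $\beta=1$ if $D=2$.

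\medskip\noindent(\textbf{H2}) The data $\rho_B>0$ and $u_B$ are smooth, and $u_B$ is extended smoothly to $\Omega$.

\medskip
A \emph{weak solution} is a pair with $\rho\ge0$, with $\rho^\gamma,\rho|u|^2\in L^\infty_{loc}(L^1)$ and $u-u_B\in L^2_{loc}(H^1_0)$, which satisfies the momentum equation in distributions and the two relations below. They involve a boundary density $\rho\ge0$, with $\rho^\gamma|u_B\cdot\nout|$ integrable, that equals $\rho_B$ at inflow. For all $\phi\in C^1([0,T]\times\overline\Omega)$,
\begin{equation}\label{mass}
\frac d{dt}\int_\Omega\rho\phi+\int_{\partial\Omega}\rho\phi\,u_B\cdot\nout=\int_\Omega\rho(\partial_t+u\cdot\nabla)\phi ,
\end{equation}
and
\begin{multline}\label{energy}
\frac d{dt}\int_\Omega\Big(\frac\rho2|u-u_B|^2+P(\rho)\Big)+\int_{\partial\Omega}P(\rho)\,u_B\cdot\nout+\int_\Omega\SSS(\nabla u):\nabla(u-u_B)\\
\le-\int_\Omega\Big(\rho\,(\partial_t+u\cdot\nabla)u_B\cdot(u-u_B)+p(\rho)\dv u_B\Big).
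\end{multline}
All of these are understood in distributions on $[0,T)$, with the initial values included. For time-independent data on bounded domains, global weak solutions exist for arbitrary initial data of finite energy \cite{CJN,KNS}; see \cite{BFN} for the formulation. Our estimates apply to every weak solution.

A planar flow with mass flux $m>0$ and velocity $v>0$ has momentum flux and Mach number
\[
\psi(m,v)=mv+p(m/v),\qquad \Ma=v/c(m/v),\qquad\text{with}\quad\partial_v\psi=m(1-\Ma^{-2}).
\]
The function $\psi(m,\cdot)$ is strictly convex, with its minimum at the sonic speed $c_*=c_*(m)$. We put
\[
\rho_*=m/c_*,\qquad \kappa=\tfrac12\partial_v^2\psi(m,c_*)=\tfrac12(\gamma+1)\rho_*.
\]
A layer joining a boundary velocity $u_b$ to an interior velocity $v_\infty$ is \emph{expansive} if $u_b<v_\infty\le c_*$ at an inlet, or $c_*\le v_\infty<u_b$ at an outlet. It is \emph{characteristic} if $v_\infty=c_*$. Set $K=|1-\Ma^{-2}|$ and $h(s)=(s^\gamma-1-\gamma(s-1))/(s-1)^2$, and define
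\begin{equation}\label{Theta}
\Theta(m,u_b,v_\infty)=\sup\frac{\gamma\,\Ma^2K^2}{4h(s)\big(s+\beta Kv/|v-u_b|\big)},
\end{equation}
where the supremum is over $s\ge0$ and $v$ strictly between $u_b$ and $v_\infty$.

\medskip\noindent(\textbf{H3}) The layers under consideration are expansive, and $\sup\Theta<1$.

\medskip\noindent
The inequality in (\textbf{H3}) holds for all layers of small amplitude. If $\gamma\ge2$ and $\beta>1/2$, it holds for inlet layers of \emph{any} amplitude (Lemma \ref{l:Theta}).

\subsection{Main results}

In Section \ref{s:tube} we treat the straight tube with planar data. The double characteristic layer of \cite{MZ} attracts all weak solutions at an exponential rate, for every viscosity (Theorem \ref{t:tube}). It is therefore the only steady solution, in three dimensions as in one.

In Section \ref{s:euler} we ask when an Euler flow can be sonic along a whole inlet $\Gamma$. Let $H$ and $\II$ be the total curvature and second fundamental form of $\Gamma$, positive when gas leaves a convex body. Let $V_B$ be the tangential part of $u_B$, and $c_*$ the sonic speed of the prescribed mass flux. The answer depends on
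\begin{equation}\label{Lambda}
\Lambda=Hc_*^2+c_*\dv_\Gamma V_B+\II(V_B,V_B)+\frac{3-\gamma}{\gamma-1}\,(\partial_t+V_B\cdot\nabla_\Gamma)c_* .
\end{equation}
The condition $\Lambda\ge0$ is necessary (Proposition \ref{p:nec}), and $\Lambda>0$ is sufficient (Theorem \ref{t:euler}). The resulting \emph{choked} flow has normal velocity $c_*+k\sqrt d+O(d)$, where $d$ is the distance to $\Gamma$ and $k^2=2\Lambda/(\gamma+1)$. The steady problem on an interval is the degenerate case $\Lambda=0$.

In Section \ref{s:limit} we prove our main result, Theorem \ref{t:main}: choked flows are inviscid limits. If the flow is steady and strictly expansive, every weak solution approaches one explicit approximate solution at an exponential rate independent of $\nu$, up to an error $\nu^{2/3}|\log\nu|^{1/2}$ in the energy norm. This covers, for instance, normal injection through any strictly convex surface into a surrounding shell, with variable subsonic data (Example \ref{ex}). The estimate is fine enough to resolve the layer. At distances comparable to $\ell=(\nu/\kappa k)^{2/3}$ from a choked inlet, the normal velocity is
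\[
c_*-k\sqrt\ell\;\frac{\Ai'}{\Ai}\Big(\frac d\ell-\alpha\Big)+o(\nu^{1/3}),
\]
where $-\alpha=-2.338\ldots$ is the first zero of the Airy function. The normal momentum flux through the inlet is
\[
\rho_*c_*^2+p(\rho_*)-\alpha\Big(\frac{2\rho_*\Lambda^2}{\gamma+1}\Big)^{1/3}\nu^{2/3}+o(\nu^{2/3}).
\]
Corollaries \ref{c:airy} and \ref{c:force} give the precise statements.

\subsection{Discussion and open problems}

The inviscid limit at an open boundary is well understood when the boundary is noncharacteristic; see \cite{GS} in one dimension and \cite{GMWZ} in several. Those results exclude sonic boundaries. In one dimension, the characteristic boundary Riemann problem is solved in \cite{BS}, and small $BV$ solutions of the limiting problem are constructed in \cite{AMS}. The recent inviscid limit theorem of \cite{MV} concerns subsonic outflow. At fixed viscosity, stability of layers on a half-line or half-space is studied in \cite{MN,KK}. Convergence of weak solutions to rigid and to radial steady states is proved in \cite{BFN} and \cite{FGS}, and the inviscid limit of radial steady states is studied in \cite{Ha}. We know of no earlier justification of an inviscid limit at a sonic boundary in more than one dimension.

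Several of our tools are borrowed. The relative energy inequality is that of \cite{FJN,KNS}, and it was applied to inviscid limits in \cite{Su}. Hardy's inequality is used to absorb a suction layer in \cite{TW}. We solve a singular hyperbolic system in the manner of \cite{Re}. The Airy scaling is classical for passage through a fold \cite{MR}, and appears in formal studies of radial viscous flow such as \cite{Le,Wu}. What is new is the criterion \eqref{Lambda}, the choked solutions without symmetry, and the fact that the layers control arbitrarily large multidimensional perturbations.

Our results do not settle the whole problem of \cite{MZ}. We do not treat no-slip side walls, compressive layers, shocks or heat conduction. At an outlet with a layer, the tangential datum must equal the trace of the Euler flow. We remove this restriction only under a bound on the density (Proposition \ref{p:tan}). Theorem \ref{t:main} describes all steady viscous solutions, but does not construct one.

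The most interesting remaining case is a boundary that is choked only in part. Remark \ref{r:flat} shows that a straight tube with generic steady data cannot be choked along its whole inlet. We expect a transonic free boundary problem there.

\section{Global stability of the double characteristic layer}\label{s:tube}

\subsection{Relative energy}

Let $(R,U)$ be smooth on $[0,T]\times\overline\Omega$, with $R>0$, and suppose that it satisfies \eqref{BC}. Its residuals are
\[
g=R_t+\dv(RU),\qquad f=R(U_t+U\cdot\nabla U)+\nabla p(R)-\dv\SSS(\nabla U).
\]
For a weak solution $(\rho,u)$ put $w=u-U$, $s=\rho/R$, and
\[
\Pi=p(\rho)-p(R)-p'(R)(\rho-R)=p(R)h(s)(s-1)^2,\qquad \cE=\int_\Omega\Big(\frac\rho2|w|^2+\frac\Pi{\gamma-1}\Big).
\]

\begin{lemma}\label{l:rel}
Every weak solution satisfies
\begin{multline}\label{rel}
\cE'+\mu\int|\nabla w|^2+\int\big(\rho\,w\cdot(\nabla U)w+\Pi\dv U\big)\\
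\le-\int\Big((s-1)\dv\SSS(\nabla U)\cdot w+s\,f\cdot w+P''(R)(\rho-R)g\Big).
\end{multline}
\end{lemma}

\begin{proof}
Test the momentum equation with $U-u_B$. This is allowed by a cutoff argument, since $U-u_B$ vanishes on $\partial\Omega$. Test \eqref{mass} with $\frac12(|U|^2-|u_B|^2)$. Together these show that \eqref{energy} holds with $U$ in place of $u_B$. Now subtract \eqref{mass} with $\phi=P'(R)$, and add
\[
\frac d{dt}\int p(R)+\int_{\partial\Omega}p(R)\,U\cdot\nout=\int\big((\partial_t+U\cdot\nabla)p(R)+p(R)\dv U\big).
\]
The boundary terms sum to $(\gamma-1)^{-1}\int_{\partial\Omega}\Pi\,u_B\cdot\nout$, which is nonnegative because $\Pi=0$ at inflow. In the interior terms, substitute
\[
\rho\big(U_t+U\cdot\nabla U+\nabla P'(R)\big)=s\big(f+\dv\SSS(\nabla U)\big),\qquad (\partial_t+U\cdot\nabla)R=g-R\dv U .
\]
Finally, $\int\SSS(\nabla w):\nabla w=\mu\int|\nabla w|^2+(\mu+\mu')\int(\dv w)^2$ for $w\in H^1_0$.
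\end{proof}

With $\bar\gamma=\min(\gamma,2)$, Taylor's formula gives
\begin{equation}\label{h}
h(s)=\gamma(\gamma-1)\int_0^1(1-t)(1+t(s-1))^{\gamma-2}\,dt\ \gtrsim\ (1+s)^{\bar\gamma-2}.
\end{equation}
Hence, when $R$ is bounded above and below,
\begin{equation}\label{elem}
|s-1|\le C\sqrt\Pi\,(1+\sqrt\rho),\qquad |s-1|\le C(\sqrt\Pi+\Pi),\qquad s\le C(1+\Pi).
\end{equation}

\subsection{An inequality for expansive layers}

In a layer, the first term on the right of \eqref{rel} is as large as the terms on the left. The next lemma controls it for perturbations of any size, including vacuum.

\begin{lemma}\label{l:layer}
Let $v\in C^2([0,a])$ take values between $u_b$ and $v_\infty$, with $v(0)=u_b$ and $v'\ne0$. Suppose that $|v-u_b|$ is concave and that $\nu|v''|=mK|v'|$. Put $r=m/v$. Then for all measurable $s\ge0$ and all $w\in H^1(0,a)$ with $w(0)=0$,
\[
\int_0^a\nu|v''|\,|s-1|\,|w|\le\sqrt\Theta\int_0^a\Big(\mu w'^2+|v'|\big(rsw^2+p(r)h(s)(s-1)^2\big)\Big).
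\]
\end{lemma}

\begin{proof}
Let $\varphi=|v-u_b|$. Integration by parts gives
\[
\int_0^aw'^2=\int_0^a\Big(w'-\frac{\varphi'}\varphi w\Big)^2+\int_0^a\frac{|\varphi''|}\varphi w^2+\frac{\varphi'}\varphi w^2\Big|_a .
\]
Thus $\mu\int w'^2\ge\int|v'|\,\beta mK\varphi^{-1}w^2$. Put
\[
X=(rs+\beta mK/\varphi)w^2,\qquad Y=p(r)h(s)(s-1)^2.
\]
Since $m=rv$ and $m^2=\gamma\Ma^2rp(r)$, definition \eqref{Theta} says that $(mK|s-1||w|)^2\le4\Theta XY$. So $mK|s-1||w|\le\sqrt\Theta\,(X+Y)$. Multiply by $|v'|$ and integrate.
\end{proof}

\begin{lemma}\label{l:Theta}
An expansive layer has $\Theta<1$ in each of the following cases.

(i) The amplitude $|u_b-v_\infty|$ is small, with $m$ and $v_\infty$ in a compact subset of $(0,\infty)$.

(ii) It is an inlet layer, $\gamma\ge2$ and $\beta>1/2$.

(iii) It is an inlet layer, $\gamma=5/3$, $\beta=3/4$, and the Mach number at $u_b$ is at least $1/3$.
\end{lemma}

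\begin{proof}
By \eqref{h}, $h(s)(s+A)\gtrsim\min(A,A^{\bar\gamma-1})$ for $A>0$. Hence $\Theta\le C|u_b-v_\infty|^{\bar\gamma-1}$ for small amplitudes, which gives (i).

At an inlet, $\Ma^2K\le1$ and $v/|v-u_b|\ge1$. If $\gamma\ge2$, then $h\ge h(0)=\gamma-1$. So $\Theta\le\gamma/(4\beta(\gamma-1))\le1/(2\beta)$, which gives (ii).

In case (iii), Jensen's inequality in \eqref{h} gives $h(s)\ge\frac59((2+s)/3)^{-1/3}$. Since $K\le8$, the function $(s+\frac34K)(2+s)^{-1/3}$ increases on $s\ge0$. Evaluating it at $s=0$ gives $\Theta\le(2/3)^{1/3}$.
\end{proof}

\subsection{The straight tube}

Take $(\rho_B,u_B)=(\rho_0,u_0e_1)$ at $x_1=0$ and $u_B=u_1e_1$ at $x_1=1$, with constants $\rho_0,u_0,u_1>0$. Let $m=\rho_0u_0$, and suppose that $u_0<c_*<u_1$. By \cite{MZ1} there is a unique planar steady solution $(R,U)=(m/v,ve_1)$, and $\nu v'=\psi(m,v)-b>0$ for a constant $b$. It is the double characteristic layer: $v\to c_*$ on $(0,1)$ as $\nu\to0$ \cite[Section 4.1]{MZ}.

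\begin{theorem}\label{t:tube}
Suppose that $\Theta(m,u_0,c_*)<1$ and $\Theta(m,u_1,c_*)<1$. For each $\nu>0$ there is $a_\nu>0$ such that every weak solution in the straight tube satisfies
\[
\cE(t)\le\cE(0)\exp\big(-a_\nu(1+\cE(0))^{-1/\gamma}\,t\big)\quad\text{for a.e. }t>0 .
\]
Moreover $a_\nu\gtrsim\nu$ for $\nu\le1$.
\end{theorem}

\begin{proof}
Here $f=g=0$ and $\dv\SSS(\nabla U)=\nu v''e_1$, with $\nu v''=m(1-\Ma^{-2})v'$. So $v$ is concave up to the sonic point and convex after it. Apply Lemma \ref{l:layer} on each line parallel to $e_1$, from each end to the sonic point. With $\Theta$ the larger of the two constants, \eqref{rel} becomes
\[
\cE'+(1-\sqrt\Theta)\int\big(\mu|\nabla w|^2+v'\,\Pi\big)\le0 .
\]
In particular $\cE(t)\le\cE(0)$. Since $\gamma>D/2$, Sobolev's inequality gives
\[
\int\rho|w|^2\le\|\rho\|_{L^\gamma}\|w\|_{L^{2\gamma/(\gamma-1)}}^2\le C(1+\cE(0))^{1/\gamma}\int|\nabla w|^2 .
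\]
This proves the estimate, with $a_\nu\gtrsim\min(\nu,\min v')$.

To bound $v'$ from below, let $q=\psi(m,c_*)-b>0$. If $q\le1$, then
\[
1=\nu\int_{u_0}^{u_1}\frac{dv}{\psi(m,v)-b}\ge\nu\int_{u_0}^{u_1}\frac{dv}{C(v-c_*)^2+q}\gtrsim\frac\nu{\sqrt q}.
\]
Thus $q\gtrsim\nu^2$ whenever $\nu\le1$, and $v'\ge q/\nu\gtrsim\nu$.
\end{proof}

\section{Asymptotic limits I: choked solutions of the Euler equations}\label{s:euler}

Let $\Gamma$ be a component of $\partial\Omega$ through which gas enters. Near $\Gamma$ we use coordinates $(d,y)$, where $d$ is the distance to $\Gamma$ and $y\in\Gamma$ is the nearest point. Put $n=\nabla d$, $\II=\nabla n$ and $H=\dv n$. Write $u=u_nn+V$ with $V$ tangent to $\Gamma$, and put $m=\rho_Bu_B\cdot n$. The transcharacteristic condition of \cite{MZ}, in its sonic case, becomes
\begin{equation}\label{sonic}
\rho u_n=m,\qquad V=V_B,\qquad u_n=c(\rho)\qquad\text{on }\Gamma .
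\end{equation}

\subsection{A necessary condition}

Let $z_\pm=u_n\pm c/\theta$, $\lambda=u_n-c$ and $\mathbf D=\partial_t+V\cdot\nabla$. The Euler equations are
\begin{equation}\label{euler}
\begin{aligned}
\lambda\,\partial_dz_-+\mathbf Dz_--c\dv V&=cHu_n+\II(V,V),\\
(u_n+c)\,\partial_dz_++\mathbf Dz_++c\dv V&=-cHu_n+\II(V,V),\\
2u_n\,\partial_dV+2(\mathbf DV)_{\rm tan}+c\nabla_{\rm tan}(z_+-z_-)&=-2u_n\,\II\,V .
\end{aligned}
\end{equation}
On $\Gamma$, condition \eqref{sonic} gives $z_\pm=z^0_\pm:=c_*(1\pm1/\theta)$. Also $2\lambda=(1+\theta)z_-+(1-\theta)z_+$.

\begin{proposition}\label{p:nec}
Suppose that a solution of \eqref{euler}, \eqref{sonic} is $C^1$ for $d>0$, and that it and its $(t,y)$-derivatives are continuous up to $\Gamma$. Then $\lambda^2=(1+\theta)\Lambda d+o(d)$. In particular $\Lambda\ge0$.
\end{proposition}

\begin{proof}
The second equation shows that $\partial_dz_+$ is bounded. The first shows that $\lambda\partial_dz_-\to\Lambda$ as $d\to0$. Hence
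\begin{equation}\label{lam}
\partial_d(\lambda^2)=(1+\theta)\lambda\partial_dz_-+(1-\theta)\lambda\partial_dz_+\longrightarrow(1+\theta)\Lambda ,
\end{equation}
and we integrate from $d=0$.
\end{proof}

\begin{remark}\label{r:flat}
For steady data in the straight tube, $c_*^{1/\theta-2}\Lambda=\dv_\Gamma(c_*^{1/\theta-1}V_B)$, which has mean zero. Unless this divergence vanishes identically, no solution as in Proposition \ref{p:nec} exists. So the sonic state of Theorem \ref{t:tube}, although it attracts all initial data, does not persist in this class under generic transverse perturbations of the boundary data.
\end{remark}

\subsection{Existence}

We write $F\in\cK$ if $|(d\partial_d)^j\partial_{t,y}^\iota F|\le C_{j\iota}\,d$ for all $j$ and all multi-indices $\iota$.

\begin{theorem}\label{t:euler}
Suppose that $\Lambda>0$ on $[0,T]\times\Gamma$, and let $k=(2\Lambda/(\gamma+1))^{1/2}$. For some $d_0>0$, problem \eqref{euler}, \eqref{sonic} has a solution that is smooth for $0<d\le d_0$, with
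\begin{equation}\label{choked}
u_n-c_*-k\sqrt d\in\cK,\qquad \rho u_n-m\in\cK,\qquad V-V_B\in\cK .
\end{equation}
For steady data the solution may be taken steady. It is then the only steady solution satisfying \eqref{choked}, and it depends continuously on the data.
\end{theorem}

\begin{proof}
Let $r=d^{1/4}$, and define $a>0$ by $(1+\theta)a^2=4\Lambda$. We look for
\[
z_-=z_-^0+r^2(a+X),\qquad z_+=z_+^0+r^3Y,\qquad V=V_B+r^3W .
\]
Then $\lambda=r^2q$ with $2q=(1+\theta)(a+X)+(1-\theta)rY$, and $\lambda\partial_dz_-=\frac14q\,(2(a+X)+rX_r)$. Multiply the first equation of \eqref{euler} by $4/r$ and the other two by $4$. We obtain
\begin{equation}\label{fuchs}
\begin{aligned}
q\Big(X_r+\frac4rX\Big)+4r\,\mathbf DX-4r^2c\dv W&=F_1+\frac{2qX^2}{r(a+X)},\\
(u_n+c)\Big(Y_r+\frac3rY\Big)+4r^3\,\mathbf DY+4r^3c\dv W&=F_2,\\
2u_n\Big(W_r+\frac3rW\Big)+8r^3(\mathbf DW)_{\rm tan}+4r^3c\nabla_{\rm tan}Y-4r^2c\nabla_{\rm tan}X&=F_3 .
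\end{aligned}
\end{equation}
The $F_i$ are smooth functions of $(r,t,y)$ and $Z=(X,Y,W)$ near $r=0$, $Z=0$. The choice of $a$ is what cancels the term of order $1/r$ that does not vanish with $Z$.

Apart from the terms in $1/r$, this is a smooth symmetric hyperbolic system with $r$ as the evolution variable. Its leading matrix $A^0=\mathrm{diag}(q,u_n+c,2u_n)$ is positive. For steady data we pose it on $\Gamma$. Otherwise we extend the coefficients periodically in $t$, keeping the form of \eqref{fuchs}, and pose it on $\mathbb T\times\Gamma$. On $[0,T]$ it remains equivalent to \eqref{euler}.

Solve \eqref{fuchs} with $Z=0$ at $r=r_1>0$, using the classical local theory \cite[Chapter 16]{Ta}. Let $E_j=\sum_{|\iota|\le j}\int A^0\partial^\iota Z\cdot\partial^\iota Z$. Divide the system by $A^0$, differentiate, and pair with $A^0\partial^\iota Z$. The constant matrix $\mathrm{diag}(4,3,3)$ commutes with $A^0$ and with derivatives. Also $|Z_r|\le C(1+|\nabla Z|+|Z|/r)$. So, while $Z$ is small in $W^{1,\infty}$, Moser's inequalities give
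\[
E_j'+\frac6rE_j\le C_j\big(E_j^{1/2}+E_j\big)+\frac{C_j}r\|Z\|_{L^\infty}E_j .
\]
Fix $j$ with $H^j\subset W^{1,\infty}$. While $C_j\|Z\|_{L^\infty}\le6$, the last term is absorbed on the left, and $E_j^{1/2}\le Cr$. By continuation this bound holds up to some $r_0>0$ independent of $r_1$. Then $\|Z\|_{L^\infty}/r$ is bounded, and the same inequality gives $\|Z\|_{H^j}\le C_jr$ on $[r_1,r_0]$ for every $j$.

Letting $r_1\to0$ along a subsequence gives a solution on $(0,r_0]$. By induction from \eqref{fuchs}, all $(r\partial_r)^j\partial^\iota Z$ are $O(r)$.

It remains to prove \eqref{choked}. In this paragraph, $O(\cdot)$ bounds include all derivatives $(d\partial_d)^j\partial^\iota_{t,y}$. The last two equations of \eqref{euler} and the mass equation show that $\partial_dz_+$, $\partial_dV$ and $\partial_d(\rho u_n)$ are $O(1)$. So $z_+-z_+^0$, $V-V_B$ and $\rho u_n-m$ lie in $\cK$. The error in \eqref{lam} is $O(\sqrt d)$ and $\lambda>0$, so $\lambda-\sqrt{(1+\theta)\Lambda d}\in\cK$. Since $(1+\theta)u_n=\lambda+\theta z_+$, we obtain \eqref{choked}.

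For two solutions of \eqref{fuchs} that are $O(r)$ in $W^{1,\infty}$, the $L^2$ estimate of the difference has bounded coefficients, apart from the favorable term in $1/r$. This gives uniqueness and continuous dependence in $L^2$. Continuous dependence in every $H^j$ follows by interpolation.
\end{proof}

\begin{example}\label{ex}
(a) \emph{Unsteady flows.} Extend the initial value of the solution in Theorem \ref{t:euler} smoothly to the rest of $\Omega$. Classical local existence and finite propagation speed give a short-time solution on $\Omega$ that is choked along $\Gamma$. If $\gamma<3$, then $\Lambda>0$ whenever the mass flux increases fast enough, even on a flat inlet.

(b) \emph{Injection through a convex surface.} Let $\Gamma$ bound a body with $\II>0$. Take any steady data with $u_B=u_bn$ and $0<u_b<c(\rho_B)$. Then $\Lambda=Hc_*^2>0$. The normal--normal entry of $\nabla u$ is $k/(2\sqrt d)+O(1)$, the other entries are bounded, and the tangential block tends to $c_*\II$. Hence, for small $d_0$, the matrix $\sym\nabla u$ is uniformly positive in the shell $\Omega=\{0<d<d_0\}$, and the outflow is supersonic. These properties persist under small changes of $\rho_B$ and $u_B$, tangential ones included.

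(c) \emph{Spherical shells of any width.} Radial flows are given by $\rho u_n|x|^{D-1}=\mathrm{const}$ and Bernoulli's law. The supersonic outward flow that is sonic on the inner sphere has $\sym\nabla u>0$. So do the flows with nearby nonradial inlet data, by Theorem \ref{t:euler} and continuous dependence for the supersonic Cauchy problem in $|x|$. The subsonic inward flow that is sonic on the inner sphere is an example of a choked \emph{outlet}.
\end{example}

\section{Asymptotic limits II: the inviscid limit}\label{s:limit}

\subsection{Statement of the result}

Let $(\bar\rho,\bar u)$ be a solution of the Euler equations, smooth in $[0,T]\times\Omega$ and continuous on the closure, with $\bar\rho>0$ there. On a component $\Gamma$ of $\partial\Omega$, put $\vs=1$ if it is an inlet and $\vs=-1$ if it is an outlet. From now on $n=\vs\nabla d$, so that $n$ points along the flow. Write
\[
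\bar u=\bar u_nn+\bar V,\qquad u_B=u_bn+V_B,\qquad \bar m=\bar\rho\,\bar u_n,
\]
and let $m$ and $v_\infty$ be the traces of $\bar m$ and $\bar u_n$. We assume that each component is of one of three types.

\medskip\noindent(P) \emph{No layer.} The solution is smooth up to $\Gamma$ and satisfies \eqref{BC} there.

\medskip\noindent(N) \emph{Noncharacteristic layer.} The solution is smooth up to $\Gamma$, and $v_\infty\ne c_*(m)$.

\medskip\noindent(C) \emph{Characteristic layer.} We have $\bar u_n=c_*(m)+\vs(k\sqrt d+\bar B)$ for a smooth $k(t,y)>0$, and $\bar B$, $\bar m-m$ and $\bar V-V_B$ lie in $\cK$.

\medskip\noindent
In cases (N) and (C) we also require that $\bar V=V_B$ on $\Gamma$, that $m=\rho_Bu_b$ at an inlet, and that the layers $(m,u_b,v_\infty)$ satisfy (\textbf{H3}).

We call the flow \emph{strictly expansive} if it and the data are steady and, for some $c_0>0$,
\begin{equation}\label{expansive}
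\sym\nabla\bar u\ge c_0\,\mathrm{Id}\ \text{ in }\Omega,\qquad \mathbf t\cdot(\mathbf t\cdot\nabla)u_B\ge c_0|\mathbf t|^2
\end{equation}
for all vectors $\mathbf t$ tangent to a component of type (N) or (C). The outward flows in Example \ref{ex}(b),(c) are strictly expansive. Their inlet is of type (C), provided it satisfies (\textbf{H3}). At their outlet we may take $u_B=\bar u+jn$, where $j$ is zero or a small positive function.

We now define the approximate solution. Let $\eps=\nu^{2/3}$, and let primes denote $\partial_d$. On a component of type (N) or (C), the \emph{inner layer} $I<0$ solves
\begin{equation}\label{inner}
\nu I'=\Psi(I):=\psi(m,v_\infty+\vs I)-\psi(m,v_\infty),\qquad I(0)=\vs(u_b-v_\infty).
\end{equation}
It is a function of $(t,y,d/\nu)$, and increases to $0$. The velocity $v=v_\infty+\vs I$ satisfies the hypotheses of Lemma \ref{l:layer}. On a component of type (C), the \emph{Airy layer} is
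\begin{equation}\label{airy}
A=k\sqrt\ell\;\mathsf A(d/\ell),\qquad \mathsf A(\xi)=\frac1\xi-\frac{\Ai'}{\Ai}(\xi-\alpha),\qquad \ell=\Big(\frac\nu{\kappa k}\Big)^{2/3}.
\end{equation}
Near $\Gamma$ we set $U=Nn+W$ and $R=J/N$, where
\begin{equation}\label{approx}
\begin{array}{llll}
\text{(N):}&J=\bar m,&W=\bar V,&N=\bar u_n+\vs I,\\[2pt]
\text{(C):}&J=m+[\bar m],&W=V_B+[\bar V],&N=c_*+\vs\big(I+A+[\bar B]\big),
\end{array}
\end{equation}
and $[F](d)=F(d+\nu)-F(\nu)$. We use \eqref{approx} on the collars $\cC=\{d<d_1\}$ of these components, with $d_1$ small and independent of $\nu$. A fixed cutoff on $d_1\le d\le2d_1$ joins it to $(\bar\rho,\bar u)$, which we use everywhere else.

On $\cC$ put $\zeta=I'$ in case (N) and $\zeta=I'+A'$ in case (C). Outside $\cC$ put $\zeta=0$ and $w_n=0$. Finally let
\[
\omega=1+\zeta,\qquad \cD=\int_\Omega\Big(\nu|\nabla w|^2+\omega(\rho w_n^2+\Pi)\Big).
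\]

\begin{theorem}\label{t:main}
There are $d_1,\nu_0,C>0$ such that, for $\nu\le\nu_0$, every weak solution of \eqref{NS}--\eqref{BC} satisfies
\begin{equation}\label{finite}
\operatorname*{ess\,sup}_{t\le T}\cE(t)+\int_0^T\cD\,dt\le C\big(\cE(0)+\nu^{4/3}|\log\nu|\big).
\end{equation}
If the flow is strictly expansive, there is $a>0$, independent of $\nu$ and of the solution, such that
\begin{equation}\label{uniform}
\cE(t)+\int_t^{t+1}\cD\,dt'\le C\big(e^{-at}\cE(0)+\nu^{4/3}|\log\nu|\big)\quad\text{for a.e. }t>0 .
\end{equation}
The relative energy $\bar\cE$ with respect to $(\bar\rho,\bar u)$ itself satisfies $\bar\cE(t)\le C(\bar\cE(0)+\nu)$ in the first case, and $\bar\cE(t)\le C(e^{-at}\bar\cE(0)+\nu)$ in the second.
\end{theorem}

\subsection{Estimates on the approximate solution}

Put $\hd=d+\nu$. We write $F\in\cS(\varpi)$ if $|\hd^j\partial_d^j\partial_{t,y}^\iota F|\le C_{j\iota}\varpi$ for all $j,\iota$, uniformly in $\nu$. Weights multiply under products, and smooth functions of elements of $\cS(1)$ lie in $\cS(1)$.

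\begin{lemma}\label{l:prof}
In case (C),
\begin{gather}
I\in\cS(\nu/\hd),\qquad I'\asymp\nu/\hd^2,\qquad \kappa\,d\,I+\nu\in\cS(\nu^{3/2}\hd^{-1/2}),\label{Iest}\\
A/d\in\cS\big((d+\eps)^{-1/2}\big),\qquad A'\asymp(d+\eps)^{-1/2},\qquad A-k\hd^{1/2}\in\cS\big(\eps(d+\eps)^{-1/2}\big).\label{Aest}
\end{gather}
Moreover, with $\delta=\alpha\kappa k^2\ell$,
\begin{equation}\label{riccati}
\nu A'=\kappa A^2-2\nu A/d-\kappa k^2d+\delta .
\end{equation}
In case (N), $I$ decays exponentially in $d/\nu$, we have $\nu I'\asymp|I|$, and $|(\nu\partial_d)^j\partial^\iota_{t,y}I|\le C(1+d/\nu)^{|\iota|}|I|$.
\end{lemma}

\begin{proof}
In case (C), $\Psi(z)=\kappa z^2(1+O(z))$. Integrating \eqref{inner} gives
\[
d/\nu=-1/(\kappa I)+c_1\log|I|+F(I),
\]
where $c_1$ and $F$ are smooth in all their arguments, including $(t,y)$. Thus $|I|\asymp\nu/\hd$, and repeated differentiation of this relation gives $I\in\cS(\nu/\hd)$. Multiplying the relation by $\kappa\nu I$ gives the last claim of \eqref{Iest}. In case (N) the relation is $d/\nu=c_1\log|I|+F(I)$ with $c_1<0$, and the claims follow in the same way.

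Since $\Ai''(-\alpha)=0$, the function $\mathsf A$ is smooth on $[0,\infty)$ and $\mathsf A(0)=0$. The standard expansion of $\Ai'/\Ai$ gives $\mathsf A(\xi)=\xi^{1/2}+O(\xi^{-1/2})$ at infinity, and it may be differentiated. Let $-\alpha_j$ be the zeros of $\Ai$, with $\alpha_1=\alpha$. Hadamard's product formula gives
\[
\mathsf A'(\xi)=\sum_{j\ge2}(\xi-\alpha+\alpha_j)^{-2}>0.
\]
As $\ell\asymp\eps$, we obtain \eqref{Aest}. By Airy's equation, $z=A-\nu/(\kappa d)$ solves $\nu z'=\kappa z^2-\kappa k^2d+\delta$, which is \eqref{riccati}.
\end{proof}

In the next lemma, $d$ is the distance to $\partial\Omega$ on all of $\Omega$, and $o(\cdot)$ refers to $\nu\to0$, uniformly in $(t,x)$.

\begin{lemma}\label{l:res}
For small $d_1$ and $\nu$, the pair $(R,U)$ is smooth and bounded, $R$ is bounded below, and \eqref{BC} holds. The difference $(R,U)-(\bar\rho,\bar u)$ is $O(\nu^{1/2})$ in $L^2(\Omega)$, and is $O(\eps)$ in $C^2$ outside $\cC$. There are weights $\sigma,\tau\ge0$, with $\tau=0$ outside $\cC$, such that
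\begin{gather}
\nabla U=\zeta\,n\otimes n+G,\qquad |G|\le C,\label{grad}\\
\dv\SSS(\nabla U)=\nu(\partial_n\zeta)\,n+O(\sigma),\qquad g=O(\sigma),\qquad f=O(\tau)\,n+O(\sigma),\label{res}\\
\sigma\le C,\qquad \sigma+\tau=o(\omega),\qquad d^2\sigma^2/\omega=o(\nu),\label{point}\\
\int_\Omega\frac{(\sigma+\tau)^2}\omega+\int_{d\ge\eps}\sigma^2+\frac1\nu\int_{d\le\eps}d^2\sigma^2\le C\eps^2|\log\nu| .\label{int}
\end{gather}
The bound for $G$ on $\cC$ does not depend on $d_1$.
\end{lemma}

\begin{proof}
Smoothness, the bounds on $R$ and $U$, and \eqref{BC} follow from \eqref{approx} and Lemma \ref{l:prof}. So does the $C^2$ estimate outside $\cC$. There we take $\sigma=\eps$ and $\tau=0$, and \eqref{grad}--\eqref{int} are immediate.

\smallskip\emph{Case (C): the weights.} We have $\omega\asymp\zeta\asymp\nu/\hd^2+(d+\eps)^{-1/2}$. Set
\[
\sigma=\nu/\hd+\eps(d+\eps)^{-1/2},\qquad \tau=\eps^{-1/2}(\nu/\hd)^{3/2}.
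\]
Considering $\hd\le\eps$ and $\hd\ge\eps$ separately, we find $\sigma\le C\eps\omega$ and $\tau\le C\nu^{1/2}\omega$. Hence $d^2\sigma^2/\omega\le C\eps\sigma d^2\le C\eps^2$, which proves \eqref{point}. For \eqref{int}, use $\nu^2=\eps^3$ and
\[
\sigma^2/\omega\le C\eps\sigma,\qquad \tau^2/\omega\le C\eps^2/\hd,\qquad
\sigma^2\le C\eps^2/d\ \ (d\ge\eps),\qquad d\sigma\le C\nu\ \ (d\le\eps).
\]

\smallskip\emph{Case (C): reduction to the normal flux.} Evaluate all barred quantities at distance $\hd$. By Lemma \ref{l:prof},
\begin{equation}\label{close}
J-\bar m,\ W-\bar V\in\cS(\nu),\qquad \bar m-m,\ \bar V-V_B,\ \bar B\in\cS(\hd),\qquad N-\bar u_n\in\cS(\sigma).
\end{equation}
This gives \eqref{grad}. Moving the barred quantities from $\hd$ to $d$ changes them by $O(\sigma)$. So we also obtain the $L^2$ estimate, because $\int\sigma^2\le C\nu$.

Next, $\dv\SSS(\nabla U)$ is the sum of $\nu(\partial_n^2N)n+\mu\,\partial_n^2W$ and of terms that carry a factor $\nu$ and at most one normal derivative. The latter are $O(\nu\omega)=O(\sigma)$. Also $\nu W''$ and $\nu[\bar B]''$ are $O(\nu/\hd)$. This proves the first claim of \eqref{res}.

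In $g$ and in the inviscid part of $f$, the terms with normal derivatives are
\[
\partial_nJ,\qquad J\,\partial_nW,\qquad \big(\partial_n\psi(J,N)-N\partial_nJ\big)n .
\]
All other terms are smooth functions of the position, of $(J,N,W)$ and of their $(t,y)$-derivatives. Subtract the Euler equations at distance $\hd$. Since $\partial_nJ=\partial_n\bar m$ and $\partial_nW=\partial_n\bar V$ are bounded, \eqref{close} gives $g=O(\sigma)$ and $f=(\partial_ne)\,n+O(\sigma)$, where
\begin{equation}\label{e}
e=\psi(J,N)-\psi(\bar m,\bar u_n)+\delta-\nu\,\partial_nN .
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{eest}
e\in\cS(\hd\sigma+\hd\tau).
\end{equation}

\smallskip\emph{Case (C): proof of \eqref{eest}.} Write $\equiv$ for equality modulo $\cS(\hd\sigma)$, a class that contains $\cS(\nu)$. In \eqref{e}, replace $J$ by $\bar m$, then $\bar m$ by $m$ in both values of $\psi$, and then drop $[\bar B]$ and $\bar B$. By \eqref{close}, each change is a sum of elements of $\cS(\nu)$ and of $\cS(\hd)\cdot\cS(\sigma)$. Hence
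\[
e\equiv\Psi(I+A)-\Psi(k\hd^{1/2})+\delta-\nu I'-\nu A' .
\]
Put $\Psi_3(z)=\Psi(z)-\kappa z^2=O(z^3)$. By \eqref{inner} and \eqref{riccati},
\[
e\equiv\big[\Psi(I+A)-\Psi(I)-\Psi(A)+2\nu A/d\big]+\big[\Psi_3(A)-\Psi_3(k\hd^{1/2})\big].
\]
Since $A\in\cS(\hd^{1/2})$, the second bracket lies in $(A-k\hd^{1/2})\,\cS(\hd)\subset\cS(\hd\sigma)$. The first bracket equals
\[
2(A/d)(\kappa\,d\,I+\nu)+I^2A\,F_1+IA^2F_2,\qquad F_1,F_2\in\cS(1).
\]
By \eqref{Iest} and \eqref{Aest}, the first two terms lie in $\cS(\hd\tau)$ and the third in $\cS(\nu)$. This proves \eqref{eest}.

\smallskip\emph{Case (N).} Take $\sigma=\eps+(1+d/\nu)^2|I|$ and $\tau=0$. Here $\omega\asymp1+|I|/\nu\ge(|I|/\nu)^{1/2}$, so \eqref{point} and \eqref{int} follow from the exponential decay of $I$. The same reduction applies, with barred quantities evaluated at $d$ and with
\[
e=\psi(\bar m,\bar u_n+\vs I)-\psi(\bar m,\bar u_n)-\Psi(I).
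\]
This is $d\,I$ times a smooth function of $(t,y,d,I)$, so $\partial_ne=O(\sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

We use Hardy's inequality $\int|w|^2/d^2\le C\int|\nabla w|^2$, both on $\Omega$ and on $\cC$. Let $\Theta<1$ be the supremum in (\textbf{H3}), put $\Theta_1=(1+\sqrt\Theta)/2$, and set
\[
\cD_\cC=\int_\cC\Big(\mu|\nabla w|^2+\zeta(\rho w_n^2+\Pi)\Big).
\]

\smallskip\emph{Step 1: the leading viscous term.} We claim that, for small $d_1$ and $\nu$,
\begin{equation}\label{key}
\int_\cC\nu|\zeta'|\,|s-1|\,|w_n|\le\Theta_1\cD_\cC .
\end{equation}
The field $n$ is constant along normal lines, so $|w_n'|\le|\nabla w|$.

In case (N), apply Lemma \ref{l:layer} on each normal line, with $v=v_\infty+\vs I$. The Jacobian and the ratio $Rv/m$ are $1+O(d_1)$. This gives \eqref{key} with constant $\sqrt\Theta+O(d_1)$.

In case (C), fix a large $L$. On $d\le L\nu$ we have $\zeta\ge I'$, $|\zeta'|=(1+o(1))|I''|$ and $Rv/m=1+o(1)$. By Lemma \ref{l:layer}, this region contributes at most $(\sqrt\Theta+o(1))\cD_\cC$. On $d\ge L\nu$ we have $|\zeta'|\le C\zeta/d$ and $\nu\zeta\le C(L^{-2}+\eps)$. By \eqref{elem}, the integrand there is at most
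\[
C\frac\nu d\,\zeta\sqrt\Pi\,(1+\sqrt\rho)|w_n|\le\frac CL\,\zeta(\rho w_n^2+\Pi)+C\Big(\frac1L+L\eps\Big)\frac{\nu w_n^2}{d^2}.
\]
By Hardy's inequality, this region contributes at most $(C/L+o(1))\cD_\cC$. Taking $L$ large proves \eqref{key}.

\smallskip\emph{Step 2: the remaining terms.} By \eqref{res}, the other terms on the right of \eqref{rel} are bounded by the integral of a constant times
\[
\sigma|s-1||w|+\sigma|s-1|+s\tau|w_n|+s\sigma|w| .
\]
Fix $\eta>0$. By \eqref{elem},
\begin{align*}
\sigma|s-1||w|&\le\eta\,\omega\Pi+C_\eta(\sigma^2/\omega)(1+\rho)|w|^2,\\
\sigma|s-1|&\le(\eta\,\omega+C\sigma)\Pi+C_\eta\,\sigma^2/\omega,\\
s\tau|w_n|&\le\eta\,\omega\rho w_n^2+C_\eta(1+\Pi)\,\tau^2/\omega,\\
s\sigma|w|&\le\eta\,\rho|w|^2+C_\eta(1+\Pi)\,\sigma^2&&\text{on }d\ge\eps,\\
s\sigma|w|&\le\sigma|s-1||w|+\eta\,\nu|w|^2/d^2+C_\eta\,d^2\sigma^2/\nu&&\text{on }d\le\eps .
\end{align*}
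By \eqref{point}, $\sigma^2/\omega=o(1)\min(1,\nu/d^2)$, and $\sigma$, $\sigma^2$ and $\tau^2/\omega$ are $o(\omega)$. With Hardy's inequality and \eqref{int}, the total is at most $C\eta(\cD+\cE)+C_\eta\eps^2|\log\nu|$ for small $\nu$.

Insert this bound, \eqref{grad} and \eqref{key} into \eqref{rel}. We obtain
\begin{multline}\label{almost}
\cE'+(1-\Theta_1)\int\Big(\mu|\nabla w|^2+\zeta(\rho w_n^2+\Pi)\Big)+\int\big(\rho\,w\cdot Gw+\Pi\operatorname{tr}G\big)\\
\le C\eta(\cD+\cE)+C_\eta\eps^2|\log\nu| .
\end{multline}
The term containing $G$ is at least $-C\cE$. Taking $\eta$ small and applying Gronwall's lemma proves \eqref{finite}.

\smallskip\emph{Step 3: strictly expansive flows.} We claim that, for small $d_1$ and $\nu$,
\begin{equation}\label{pos}
\sym G+\tfrac12(1-\Theta_1)\,\zeta\,n\otimes n\ \ge\ \tfrac14c_0\,\mathrm{Id}\quad\text{in }\Omega .
\end{equation}
Outside $\cC$ we have $G=\nabla\bar u+o(1)$, so \eqref{pos} follows from \eqref{expansive}.

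In $\cC$, the tangential block of $G$ is that of $\nabla W+N\nabla n$. Up to an error $O(\hd^{1/2})$, it is a convex combination of the tangential blocks of $\nabla u_B$ and $\nabla\bar u$ on $\Gamma$. Its symmetric part is therefore at least $c_0/2$. Since $G$ is bounded, \eqref{pos} holds wherever $\zeta\ge\zeta_0$, for a constant $\zeta_0$ independent of $d_1$.

In case (C) we have $\zeta\gtrsim(d+\eps)^{-1/2}$, so this covers the whole collar once $d_1$ is small. In case (N), $\zeta\le\zeta_0$ implies $I=O(\nu)$, and then $G=\nabla\bar u+O(|I|^{1/2})=\nabla\bar u+o(1)$. This proves \eqref{pos}.

Use \eqref{pos} and its trace in \eqref{almost}, and take $\eta$ small. We find $\cE'+a(\cD+\cE)\le C\eps^2|\log\nu|$ for some $a>0$, which gives \eqref{uniform}.

\smallskip\emph{Step 4: comparison with the Euler flow.} Both reference states are bounded, with densities bounded below. So each of $\cE$ and $\bar\cE$ is at most $C$ times the other, plus $C\|(R,U)-(\bar\rho,\bar u)\|_{L^2}^2$. The last term is $O(\nu)$ by Lemma \ref{l:res}. This completes the proof. \qed

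\subsection{Structure of the characteristic layer}

Let $\Gamma$ be of type (C), and let $\mathcal T$ be a time interval of bounded length on which
\begin{equation}\label{good}
\int_{\mathcal T}(\cD+\cE)\,dt\le C\nu^{4/3}|\log\nu| .
\end{equation}
By Theorem \ref{t:main}, this holds on $[0,T]$ if $\cE(0)\le C\nu^{4/3}$. For strictly expansive flows it holds for \emph{every} weak solution on all sufficiently late intervals of unit length. In particular it holds for every steady or time-periodic solution.

\begin{corollary}\label{c:airy}
Under \eqref{good}, in the collar of $\Gamma$,
\[
u\cdot n=c_*+\vs\Big(I+k\sqrt\ell\;\mathsf A(d/\ell)\Big)+O(d)+\sqrt d\;\mathsf r,\qquad
\Big\|\sup_d|\mathsf r|\Big\|_{L^2(\mathcal T\times\Gamma)}\le C\nu^{1/6}|\log\nu|^{1/2}.
\]
\end{corollary}

\begin{proof}
We have $[\bar B]=O(d)$ and $|w(d)|^2\le d\int_0^{d_1}|w'|^2$. By \eqref{good}, $\int_{\mathcal T}\int|\nabla w|^2\le C\nu^{1/3}|\log\nu|$.
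\end{proof}

For $d\asymp\ell$, \eqref{Iest} gives $I=-\nu/(\kappa d)+O(\nu^{1/2})$. This cancels the term $1/\xi$ in $\mathsf A$, and leaves the Airy profile announced in the introduction. That profile has size $\nu^{1/3}$, while the error is $O(\nu^{1/2}|\log\nu|^{1/2})$.

Now let $\Gamma$ be an inlet. The normal momentum flux $\mathfrak b$ through $\Gamma$ is the distribution on $\mathcal T\times\Gamma$ defined by
\begin{equation}\label{force}
\langle\mathfrak b,\phi\rangle=-\iint\Big(\rho u\cdot\Phi_t+\big(\rho u\otimes u+p\,\mathrm{Id}-\SSS(\nabla u)\big):\nabla\Phi\Big),\qquad \Phi=\phi(t,y)\chi(d)\,n .
\end{equation}
Here $\chi$ is any cutoff with $\chi(0)=1$; by the momentum equation, its choice does not matter. For smooth solutions, $\mathfrak b=\rho_Bu_b^2+p(\rho_B)-n\cdot\SSS n$.

\begin{corollary}\label{c:force}
Under \eqref{good}, for each test function $\phi$,
\[
\langle\mathfrak b,\phi\rangle=\int_{\mathcal T\times\Gamma}\Big(\rho_*c_*^2+p(\rho_*)-\alpha\Big(\frac{2\rho_*\Lambda^2}{\gamma+1}\Big)^{1/3}\nu^{2/3}\Big)\phi+O\big(\nu^{5/6}|\log\nu|^{1/2}\big).
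\]
\end{corollary}

\begin{proof}
By Proposition \ref{p:nec}, $k^2=2\Lambda/(\gamma+1)$. So the stated term of order $\nu^{2/3}$ is $-\delta$.

Take $\chi=1$ on $[0,\eps]$, $\chi=0$ beyond $2\eps$, and $|\chi'|\le C/\eps$. Subtract from \eqref{force} the same identity for the Euler flow, whose boundary flux is $b_*=\rho_*c_*^2+p(\rho_*)$. Also use the mass equations of the two flows with the test function $2c_*\phi\chi$. Their boundary terms agree. With $Q(\rho,v)=\rho v^2+p(\rho)-2c_*\rho v$, we obtain
\begin{equation}\label{diff}
\langle\mathfrak b-b_*,\phi\rangle=-\iint\phi\,\chi'\,\big(Q(\rho,u_n)-n\cdot\SSS(\nabla u)n-Q(\bar\rho,\bar u_n)\big)+\mathcal R .
\end{equation}
The remainder $\mathcal R$ is bounded by the integral over $\{d<2\eps\}$ of $|\SSS(\nabla u)|$ and of the differences between the two flows in $\rho$, $\rho u$, $\rho u\otimes u$ and $p$. Comparing both flows with $(R,U)$ gives
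\[
|\mathcal R|\le C\int_{\mathcal T}\Big(\int_{d<2\eps}\sigma+\sqrt{\eps\cE}+\cE+\sqrt{\nu\eps\cD}\Big)dt\le C\nu|\log\nu| .
\]

On the support of $\chi'$ we have $\omega\asymp\eps^{-1/2}$, and both $N-c_*$ and $c(R)-c_*$ are $O(\sqrt\eps)$. Moreover,
\[
Q(\rho,u_n)-Q(R,N)=\rho w_n^2+\Pi+2(N-c_*)\rho w_n+\big((N-c_*)^2+c(R)^2-c_*^2\big)(\rho-R).
\]
By \eqref{good}, the mean of $\rho w_n^2+\Pi$ over this support is $O(\nu|\log\nu|)$. The mean of $\nu|\nabla w|$ is $O(\nu^{5/6}|\log\nu|^{1/2})$. So replacing $(\rho,u)$ by $(R,U)$ in \eqref{diff} costs $O(\nu^{5/6}|\log\nu|^{1/2})$.

After this replacement, \eqref{e} shows that the bracket equals $-\delta+e+O(\nu)$. Here we use that the normal Euler fluxes are Lipschitz in $d$. By \eqref{eest}, $e=O(\nu^{5/6})$ on the support of $\chi'$. Since $\int\chi'=-1$, the result follows.
\end{proof}

\subsection{Tangential layers at the outlet}

The requirement $V_B=\bar V$ at an outlet is the only one that keeps the steady data of Example \ref{ex}, with $j>0$, from forming an open set. It can be dropped for solutions whose density stays bounded near the outlet.

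\begin{proposition}\label{p:tan}
Let $\Gamma$ be an outlet of type (N), and let $\rho^\dagger>0$. Replace $V_B$ on $\Gamma$ by $V_B+V_1$, where $V_1$ is a smooth tangent field, sufficiently small in $C^2$ independently of $\nu$. Then Theorem \ref{t:main} holds, with $W_1=V_1e^{-md/\mu}$ added to $W$, for all weak solutions with $\rho\le\rho^\dagger$ in the collar of $\Gamma$.
\end{proposition}

\begin{proof}
Since $\partial_v\psi<m$ and $\mu\le\nu$, we have $e^{-md/\mu}\le C|I|$. Also $m\,\partial_nW_1=\mu\,\partial_n^2W_1$. So Lemma \ref{l:res} remains true, except for an extra term $\partial_nW_1\otimes n$ in $\nabla U$ and an extra term $\mu\,\partial_n^2W_1$ in $\dv\SSS(\nabla U)$. Both are bounded by $C|V_1|\zeta$, and $\zeta\le C\nu/d^2$. By \eqref{elem}, their contribution to the integrand in \eqref{rel} is at most
\[
C|V_1|\,\zeta\big(\rho|w|^2+|s-1||w|\big)\le C|V_1|(1+\rho^\dagger)\big(\zeta\Pi+\nu|w|^2/d^2\big).
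\]
For small $V_1$, Hardy's inequality absorbs this in the left side of \eqref{almost}. In Step 3, $G$ changes only by $O(\|V_1\|_{C^1})$, so \eqref{pos} persists with a smaller constant.
\end{proof}

\end{document}
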